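\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Restricted feedback control of maps with arbitrarily large uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a parameter can be perturbed in only one direction, a linear feedback signal reaches the system through a rectifier. We prove that this rectifier supplies all the nonlinearity needed for robust control. Given a compact family of controllable and observable fixed points in any dimension, a single restricted delayed feedback controller with periodic gains can stabilize the whole family if and only if no member has a real eigenvalue $\geq 1$. The convergence rate can be brought arbitrarily close to the best that unidirectional perturbations allow. For one-dimensional maps this covers arbitrarily long intervals of slopes, even if the size and sign of the parameter sensitivity are unknown. Without the restriction, no choice of gains covers an interval longer than four.
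\end{abstract}

\maketitle

\section{Introduction}

Methods developed for the control of chaos~\cite{ogy,pyragas} have been used to regulate cardiac and neural rhythms~\cite{garfinkel,schiff,hall97}. In such experiments a stimulus can bring an event forward but cannot postpone it, so the perturbations all have the same sign. Hall and Christini~\cite{hc} showed that this restriction can be an advantage (see also Ref.~\cite{gs}). Ordinary delayed feedback fails for a one-dimensional map whose slope at the fixed point is $A\leq-3$, but its restricted version has stability zones for every $A<-1$.

That advantage is limited in two ways. First, the principal zone has width $1/|A|$ in the effective gain, so a steep map requires accurate tuning. The adaptive tuning rule of Ref.~\cite{hc} was tested numerically, and it presupposes the sign of the parameter sensitivity. Second, a well-tuned \emph{unrestricted} controller also handles steep slopes if it has memory or a periodic gain~\cite{bielawski,schuster,socolar,claussen}. Later studies have treated cardiac maps with memory~\cite{tolkacheva}, including control confined to alternate iterates~\cite{workman}.

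A more demanding test is whether one controller can serve a large family of systems. Here linear feedback meets a barrier. Dmitrishin \emph{et al.}~\cite{dhks} proved that a connected set of multipliers stabilized by linear delayed feedback has diameter at most four, however many delays are used. The barrier can be avoided by overwriting the state with an average of values of the map~\cite{dk}, or by using switching logic~\cite{fu}. In particular, Shakouri, Heidema, and van Waarde~\cite{shakouri} recently showed that every compact family of stabilizable discrete-time linear systems has a common stabilizing feedback, which in general must be both nonlinear and dynamic. Their controller measures the full state relative to a known equilibrium, perturbs in both directions, and switches discontinuously according to quadratic Lyapunov tests.

In this paper we will show that the unidirectional restriction is by itself a sufficient nonlinearity. We will first give an explicit restricted controller for any bounded interval of negative slopes. We will then determine exactly which compact families of controllable and observable fixed points admit a common restricted controller, and at what convergence rates. The controller measures one variable, does not know where the fixed point is, and is linear apart from the clipping of its output. Finally, we will treat nonlinear maps, noise, and drift.

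\section{Delayed feedback control of maps with uncertain linearization}

Consider a map with state $Z_n\in\mathbb{R}^d$, one accessible parameter $\lambda$, and one measured variable $X_n$:
\begin{equation}
Z_{n+1}=f(Z_n,\lambda+\delta\lambda_n),\qquad X_n=\varphi(Z_n),
\label{map}
\end{equation}
where $f$ and $\varphi$ are continuously differentiable. A one-dimensional map has $d=1$ and $X_n=Z_n$. Let $Z^*$ be a fixed point of the unperturbed map, and put $x_n=Z_n-Z^*$ and $u_n=-\delta\lambda_n$. Linearization gives
\begin{equation}
x_{n+1}=Ax_n+Bu_n,\qquad X_n=X^*+Cx_n .
\label{lin}
\end{equation}
The triple $(A,B,C)$ is \emph{minimal} (controllable and observable) if the matrix with columns $B,AB,\dots,A^{d-1}B$ and the matrix with rows $C,CA,\dots,CA^{d-1}$ are both invertible. For a one-dimensional map this simply means $\partial f/\partial\lambda\neq0$. We use the maximum norm for vectors and the induced norm for matrices.

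We divide time into blocks of $P$ iterates and count $n$ from the start of the current block. The feedback signal is
\begin{equation}
v_n=\sum_{j=0}^{n-1}\bigl(\alpha_{nj}D_j+\gamma_{nj}u_j\bigr),
\qquad D_j=X_{j+1}-X_j,\qquad 0\leq n<P,
\label{signal}
\end{equation}
with the same gains in every block. Equation~(\ref{signal}) combines periodic gains~\cite{bielawski,schuster} with memory of earlier perturbations~\cite{socolar,claussen}. It does not involve $X^*$, and it vanishes when the system rests at its fixed point.

\subsection{Limits of unrestricted control}

Unrestricted control sets $u_n=v_n$. A classical property of polynomials shows that varying the gains in time does not remove the barrier of Ref.~\cite{dhks}. Take a one-dimensional map with $B$ fixed and $x_0=1$. By induction, $x_n$ is a monic polynomial of degree $n$ in $A$, where $n$ now counts all iterates. This remains true for aperiodic gains and unlimited memory.

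P\'olya's theorem~\cite{polya} states that the real points at which such a polynomial has modulus at most $y$ form a set of measure at most $4(y/2)^{1/n}$. Setting $y=cr^n$, letting $n\to\infty$, and taking the increasing union over $c$, we obtain
\begin{equation}
\operatorname{meas}\{A:\ \sup\nolimits_n r^{-n}|x_n|<\infty\}\leq4r .
\label{barrier}
\end{equation}
Thus, no unrestricted controller can even keep the system bounded throughout an interval of slopes longer than four.

\section{Restricted delayed feedback control with periodic gains}

If $\lambda$ can only be shortened, the delivered perturbation is
\begin{equation}
u_n=[v_n]_+\equiv\max(v_n,0).
\label{restricted}
\end{equation}
This is the restriction that Ref.~\cite{hc} imposed on a single difference with a constant gain. Our main result is the following.

\emph{Let $\Sigma$ be a compact set of minimal triples of dimension $d$, and let $0<r\leq1$. There exist a block length $P$ and gains $\alpha_{nj},\gamma_{nj}$ for which Eqs.~(\ref{lin}), (\ref{signal}), and (\ref{restricted}) give}
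\begin{equation}
|x_P|\leq\tfrac12\,r^P|x_0|
\quad\text{for all }(A,B,C)\in\Sigma\text{ and all }x_0,
\label{main}
\end{equation}
\emph{if and only if no member of $\Sigma$ has a real eigenvalue $\geq r$.}

Within a block, $|x_n|$ is at most a fixed multiple of $|x_0|$. Equation~(\ref{main}) therefore implies exponential stability, uniformly over $\Sigma$, with a factor smaller than $r$ per iterate. For example, one controller serves all one-dimensional maps with
\begin{equation}
-M\leq A\leq0,\qquad 1/M\leq|B|\leq M,
\end{equation}
where $M$ may be as large, and $r$ as small, as we please.

The necessity of the eigenvalue condition is the usual obstruction to control by positive inputs~\cite{evans}. Suppose that $\ell A=\mu\ell$ for a real row vector $\ell\neq0$ and some $\mu\geq r$. Choose the sign of $\ell$ so that $\ell B\geq0$, and take $\ell x_0>0$. Then $\ell x_n\geq\mu^n\ell x_0$ for every sequence $u_n\geq0$, which contradicts repeated application of Eq.~(\ref{main}). This argument applies to any unidirectional controller, including a nonlinear one that knows the system exactly.

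Before proving sufficiency, we show in a special case how clipping overcomes Eq.~(\ref{barrier}).

\subsection{Restricted control for $-M\leq A\leq0$}
\label{sec:explicit}

Consider one-dimensional maps with a known sensitivity, which we scale to $B=1$. Write $A=-\mu$, where $0\leq\mu\leq M$ and $M\geq1$. In this case the controller needs only delayed differences, so that $\gamma_{nj}=0$.

Choose an integer $K\geq1$ and an even integer $k\geq2$, and define
\begin{equation}
T=k+2K-2,\qquad F(\mu)=\frac{\mu^{T+1}}{1+\mu},\qquad
g_i(\mu)=\int_{iM/K}^{(i+1)M/K}\frac{(\mu-t)^{k-1}}{(k-1)!}\,F^{(k)}(t)\,dt
\end{equation}
for $0\leq i<K$. The polynomial $\mu^{2i}g_i(\mu)=\sum_jc_{ij}\mu^j$ has degree less than $T$. One round of control consists of $T$ unperturbed iterates, followed by $K$ perturbations on alternate iterates:
\begin{equation}
u_{T+2i}=\Bigl[\,\sum_{j=0}^{T-1}(-1)^{j+1}c_{ij}D_j\Bigr]_+,\qquad 0\leq i<K.
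\label{explicit}
\end{equation}
The round lasts $P_0=T+2K-1$ iterates. For $j<T$ we have $(-1)^{j+1}D_j=(1+\mu)\mu^jx_0$, so $u_{T+2i}=(1+\mu)\mu^{2i}[g_i(\mu)x_0]_+$. By the end of the round, this perturbation has been multiplied by $\mu^{2K-2-2i}$. Since $P_0$ is odd,
\begin{equation}
x_{P_0}=\mu^{2K-2}(1+\mu)\Bigl(\sum_i[g_i(\mu)x_0]_+-F(\mu)x_0\Bigr).
\label{round}
\end{equation}
The dependence on the slope is now \emph{piecewise} polynomial, so P\'olya's bound no longer applies.

To estimate Eq.~(\ref{round}), note that $F^{(T+1)}(t)=(T+1)!/(1+t)^{T+2}$ and that all lower derivatives vanish at $t=0$. Integration gives
\begin{equation}
0\leq\frac{F^{(k)}(t)}{k!}\leq\binom{T+1}{k}t^{2K-1}\leq G\equiv2^TM^{2K-1}
\qquad(0\leq t\leq M).
\end{equation}
By Taylor's formula, $F(\mu)$ is the integral over $[0,\mu]$ of the integrand that defines $g_i$. Because $k-1$ is odd, this integrand is nonnegative for $t<\mu$ and nonpositive for $t>\mu$. Clipping therefore keeps the subintervals to the left of $\mu$ and discards those to the right. For the subinterval containing $\mu$, $[g_i]_+$ lies between zero and that subinterval's contribution to $F(\mu)$, which is at most $G(M/K)^k$. Hence
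\begin{equation}
0\leq F-\sum_i[g_i]_+\leq G(M/K)^k .
\label{good}
\end{equation}
Integrating the modulus of the integrand over $[0,M]$ also gives
\begin{equation}
0\leq F+\sum_i[-g_i]_+\leq G\bigl(\mu^k+(M-\mu)^k\bigr)\leq GM^k .
\label{bad}
\end{equation}

Equation~(\ref{good}) governs $x_0>0$, and Eq.~(\ref{bad}) governs $x_0<0$. In both cases the round reverses the sign of $x$ or sends it to zero. Two consecutive rounds therefore contribute one factor of each kind:
\begin{equation}
|x_{2P_0}|\leq\bigl(2M^{2K-1}G\bigr)^2\Bigl(\frac{M^2}{K}\Bigr)^k|x_0|
=(2M^2)^{4K-2}\Bigl(\frac{4M^2}{K}\Bigr)^k|x_0| .
\end{equation}
For $K=\lceil8M^2\rceil$ and $k\geq4K\log_2(2M^2)$, the right side is at most $|x_0|/4$. Thus, Eq.~(\ref{explicit}) stabilizes every slope in $[-M,0]$, with a period of order $M^2\log M$ for large $M$. If $M>4$, the same gains must fail somewhere in this interval when the restriction is lifted.

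\subsection{Restricted control for an arbitrary compact family}
\label{sec:general}

We now prove sufficiency in general. As in Refs.~\cite{fu,shakouri}, we cover $\Sigma$ by finitely many small cells. As in the periodic controllers of Luo and Miller~\cite{luo}, we divide each block into an estimation phase and a control phase.

The new difficulty is that only one nonlinear operation is available per iterate, and its result is the perturbation itself. Choosing among many cells takes many iterates, during which errors grow exponentially, and a map cannot be sampled faster to compensate. We will arrange for each block to need only two such choices. Long linear operations will then provide accuracy faster than the instability destroys it.

\subsubsection{Preliminary reductions}

When $u_n=0$, the difference $D_n$ equals $Hx_n$, where $H=C(A-I)$. We call this number a \emph{reading}, and we will use no other differences. The matrix with rows $H,HA,\dots,HA^{d-1}$ is invertible, because the triple is minimal and $1$ is not an eigenvalue of $A$.

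Multiply $x_n$, $u_n$, and the $n$th reading by $r^{-n}$. This replaces $(A,B)$ by $(A/r,B/r)$ and preserves the form of Eqs.~(\ref{signal}) and (\ref{restricted}). Next, for each member of $\Sigma$, take $Hx,HAx,\dots,HA^{d-1}x$ as the coordinates of $x$. Then $d$ consecutive readings give the state at the time of the first. By compactness, these coordinate changes and their inverses are uniformly bounded.

We are left with a compact set of controllable pairs $\theta=(A,B)$, again called $\Sigma$, with no real eigenvalue $\geq1$. It suffices to make $|x_P|/|x_0|$ arbitrarily small, uniformly on this set.

In the new coordinates, the vectors $B,AB,\dots,A^dB$ are the successive windows of length $d$ in
\begin{equation}
h(\theta)=(HB,HAB,\dots,HA^{2d-1}B).
\end{equation}
By controllability they determine $\theta$. The map $h$ is thus continuous and injective on a compact set, and $|h(\theta)-h(\theta')|$ is a distance that gives $\Sigma$ its usual topology. We use this distance below.

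We will design an idealized block, in which each iterate is assigned in advance to one of three types:
\begin{enumerate}
\item a \emph{reading}, in which $u_n=0$ and $Hx_n$ is stored;
\item a \emph{push}, in which $u_n=[v]_+$;
\item an \emph{evaluation}, in which $u_n=0$ and $[v]_+$ is stored.
\end{enumerate}
Here $v$ is any fixed linear combination of previously stored numbers. We call such combinations \emph{available}. Since $|y|=2[y]_+-y$ and $\max(y,z)=y+[z-y]_+$, an absolute value or a maximum of two available numbers becomes available after one evaluation.

To realize an evaluation with Eq.~(\ref{restricted}), we deliver $u_n=[\varepsilon v]_+$ with $\varepsilon>0$ and use $u_n/\varepsilon$ as the stored number. In terms of the state and the stored numbers, the only change is an extra term $\varepsilon B[v]_+$ in $x_{n+1}$. For a given idealized block, $x_P$ is therefore jointly continuous in $(\varepsilon,\theta,x_0)$, including at $\varepsilon=0$. It is also positively homogeneous in $x_0$. By compactness, a sufficiently small $\varepsilon$ changes $\sup|x_P|/|x_0|$ by as little as we wish. Hence we need only construct the idealized block.

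\subsubsection{Extrapolation and positive polynomials}

We need two facts about polynomials. The first lets us extrapolate a trajectory, forward or backward, using an approximate model.

Let $\Phi$ and $\Phi'$ be real $s\times s$ matrices that, together with their inverses, have norms at most $a$, where $a\geq2$. Let $\chi$ be the monic characteristic polynomial of $\Phi'$, suppose that $\|\chi(\Phi)\|\leq\tau$, and put $\Gamma=3(2a)^{2s}$. For all integers $m\geq1$ and $t$, there is a real polynomial $q(z)=\sum_{j=0}^{sm-1}q_jz^j$, depending only on $\chi$, $m$, and $t$, such that
\begin{equation}
\sum_j|q_j|\leq\Gamma^{m+|t|},\qquad
\|\Phi^t-q(\Phi)\|\leq\Gamma^{m+|t|}\tau^m .
\label{extrap}
\end{equation}

To see this, let $Q=\sum_jQ_jz^j$ be the polynomial part of $z^t/\chi^m$ if $t\geq0$, and its principal part at zero if $t<0$. In either case $q=z^t-\chi^mQ$ has no pole at zero and has degree less than $sm$. The roots of $\chi$ lie in $1/a\leq|z|\leq a$. Thus $|\chi|\geq1$ on the circle $|z|=2a$, and $|\chi|\geq(2a)^{-s}$ on the circle $|z|=1/(2a)$. Cauchy's estimate, on the first circle for $t\geq0$ and on the second for $t<0$, gives $|Q_j|\leq(2a)^{|t|+sm-|j|}$. The indices $j$ are all nonnegative or all negative, so
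\begin{equation}
\sum_j|Q_j|a^{|j|}\leq2(2a)^{|t|+sm}.
\end{equation}
This bounds both $\|Q(\Phi)\|$ and $\sum_j|Q_j|$. The moduli of the coefficients of $\chi^m$ sum to at most $(2a)^{sm}$, and $\Phi^t-q(\Phi)=\chi(\Phi)^mQ(\Phi)$. Both parts of Eq.~(\ref{extrap}) follow.

The second fact supplies positive input sequences that have little lasting effect. There are a number $\delta_0>0$ and finitely many polynomials $\pi$ of a common degree $J\geq d$ with the following properties. Their coefficients are nonnegative, their $d$ highest coefficients are at least $1$, and on every ball of radius $\delta_0$ in $\Sigma$ one of them satisfies
\begin{equation}
\|\pi(A)\|\leq\tfrac12 .
\label{positive}
\end{equation}

Indeed, fix a member of $\Sigma$. Let $\chi_u$ be the monic factor of its characteristic polynomial that contains the roots of modulus $\geq1$, with $\chi_u=1$ if there are none. By the eigenvalue hypothesis, $\chi_u$ is positive on $[0,\infty)$. A second theorem of P\'olya~\cite{hlp} then says that all coefficients of $(1+z)^k\chi_u(z)$ are strictly positive for large $k$. Take such a $k\geq d$ and set
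\begin{equation}
\pi(z)=c\,z^j(1+z)^k\chi_u(z),
\end{equation}
with $c$ so large that every nonzero coefficient is at least $1$. The range of $\chi_u(A)$ lies in the stable subspace, so $\|\pi(A)\|<1/2$ for large $j$. This inequality holds on an open subset of $\Sigma$. A finite subcover gives the polynomials, and its Lebesgue number gives $\delta_0$. Raising the polynomials to suitable powers makes their degrees equal and preserves the other properties.

\subsubsection{Choice of constants}

Put $s=2d+1$, $S=A^s$, and $R=(A^{d-1}B,\dots,AB,B)$. Choose $\rho\geq2$ such that
\begin{equation}
\rho^2\geq\rho\|S\|+4\|R\|\quad\text{on }\Sigma.
\label{rho}
\end{equation}
With $\mathbf 1=(1,\dots,1)^{\mathsf T}$, define a linear map on $\mathbb{R}^d\times\mathbb{R}^d\times\mathbb{R}$ by
\begin{equation}
\Phi(\theta):\ (\xi,\xi',b)\mapsto\bigl(S\xi+R(\xi'+b\mathbf 1),\ \xi,\ \rho b\bigr).
\label{Phi}
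\end{equation}
It is invertible because $R$ is. Let $a\geq2$ bound $\|\Phi\|$, $\|\Phi^{-1}\|$, and $\|A\|$ on $\Sigma$, and put $\Gamma_1=\Gamma^{2s+3}$. Choose an integer $\nu$, and then a number $\tau$, so that
\begin{equation}
2^\nu\geq4\Gamma_1,\qquad a^{J\nu}\,\Gamma_1^2\,\tau^{1/2}=\tfrac12 .
\label{tau}
\end{equation}

By the Cayley--Hamilton theorem and uniform continuity, there is a positive $\delta<\delta_0/4$ with the following property. Whenever $\theta$ and $\theta'$ are within $4\delta$ of each other, the characteristic polynomial $\chi$ of $\Phi(\theta')$ satisfies $\|\chi(\Phi(\theta))\|\leq\tau$. Choose $\theta_1,\dots,\theta_K\in\Sigma$ so that every member lies within $\delta$ of one of them. Let $\pi_i$ satisfy Eq.~(\ref{positive}) within $4\delta$ of $\theta_i$.

The last free constant is a large integer $m\geq(d+1)K$. We set
\begin{equation}
N=(s+1)m,\qquad E=\Gamma_1^m,\qquad\kappa=\tau^{m/2}.
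\end{equation}
Let $q^{i,t}$ be the polynomial of Eq.~(\ref{extrap}) for $\Phi'=\Phi(\theta_i)$. For $|t|\leq2N$, both $\Gamma^{m+|t|}$ and $\|\Phi^t\|$ are at most $E$. Note that the growth rate $\Gamma_1$ was fixed before the cells, and the cells before $m$. The constants implied by $O(\cdot)$ below are independent of $m$, $\theta$, and $x_0$.

\subsubsection{Locating the system}

The block opens with $d$ readings, which give $x_0$, and $2d-1$ evaluations, which make $\sigma=|x_0|$ available. We then push once with size $\Lambda\sigma$ and take $2d$ readings. These equal $\Lambda\sigma h(\theta)$ plus a free response, which is bounded by a multiple of $\sigma$ independent of $\Lambda$. For a large fixed $\Lambda$, division by $\Lambda$ gives an available vector $\hat h$ with $|\hat h-\sigma h(\theta)|\leq\delta\sigma$. Further evaluations give the weights
\begin{equation}
\omega_i=\bigl[\,3\sigma-\delta^{-1}|\hat h-\sigma h(\theta_i)|\,\bigr]_+,\qquad1\leq i\leq K.
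\end{equation}
They lie between $0$ and $3\sigma$, and at least one of them is $\geq\sigma$. We call the index $i$ \emph{active} if $\omega_i>0$. For an active index, $\theta$ is within $4\delta$ of $\theta_i$, so Eqs.~(\ref{extrap}) and (\ref{positive}) apply to $q^{i,t}$ and $\pi_i$. This opening part of the block does not depend on $m$.

The weights let us select among available estimates $z_1,\dots,z_K$ of a number $z$. Suppose that $|z|$ and all $|z_i|$ are at most $Y\sigma$, and form
\begin{equation}
\hat z=\max_i\bigl(z_i-2Y[\sigma-\omega_i]_+\bigr).
\label{select}
\end{equation}
An inactive index contributes at most $-Y\sigma\leq z$. An active index contributes at most $z_i$, and an index with $\omega_i\geq\sigma$ contributes exactly $z_i$. Therefore
\begin{equation}
|\hat z-z|\leq\max_{i\ \mathrm{active}}|z_i-z| .
\label{selecterror}
\end{equation}
Selecting a vector in $\mathbb{R}^d$ component by component takes at most $(d+1)K\leq m$ evaluations. In each use below, a suitable $Y$ exists by continuity, homogeneity, and compactness. It may depend on $m$, but it affects neither Eq.~(\ref{selecterror}) nor the number of evaluations.

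If $x_0=0$, all signals vanish. By homogeneity we now assume $\sigma=1$. Any constant term in a push then stands for that constant times the available number $\sigma$.

\subsubsection{Computing the cancelling perturbation}

The block continues with cycles of $s=2d+1$ iterates. Each cycle has $d$ readings, one evaluation, and $d$ pushes, in that order. Let $\xi_k$ be the state at the start of cycle $k$, which the readings of that cycle make available. If $w_k$ lists the $d$ pushes in order, then
\begin{equation}
\xi_{k+1}=S\xi_k+Rw_k .
\end{equation}
Our aim is to compute $-R^{-1}S\xi_{2N}$, the input that would bring the state to zero in cycle $2N$. For $0\leq k<2N$ we use
\begin{equation}
w_k=\xi_{k-1}+b_k\mathbf 1+
\begin{cases}\kappa p&\text{if }k=N,\\0&\text{otherwise},\end{cases}
\qquad b_k=b_0\rho^k .
\label{loop}
\end{equation}
Here $\xi_{-1}=0$, and $b_0\geq2$ is a constant, independent of $m$, that bounds $2|\xi_0|$ for all $\theta$ and all $|x_0|=1$. The probe $p$ is defined below. Equation~(\ref{loop}) need not stabilize anything. Its purpose is to make the system iterate the invertible map $\Phi$.

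Provided that $\kappa|p|\leq1$, none of these pushes is clipped. To check this, note that $|\xi_{k-1}|\leq b_k/2$ for $k=0,1$. If this bound holds for $k$ and $k+1$, then every component of $w_k$ lies in $[0,2b_k]$. Equation~(\ref{rho}) then gives
\[
|\xi_{k+1}|\leq\tfrac12\rho\|S\|b_k+2\|R\|b_k\leq\tfrac12b_{k+2},
\]
which continues the induction. The proviso is not needed before cycle $N$.

Let $\bar\xi_t$ and $y_t$ denote the first $d$ components of $\Phi^t(\xi_0,0,b_0)$ and $\Phi^t(0,p,0)$, respectively. By linearity,
\begin{equation}
\xi_j=\bar\xi_j,\qquad\xi_{N+j}=\bar\xi_{N+j}+\kappa y_j\qquad(0\leq j\leq N).
\label{super}
\end{equation}

We first extrapolate forward. After $sm$ cycles, the vectors
\begin{equation}
\hat\xi^{\,i}_t=\sum_{j<sm}q^{i,t}_j\,\xi_j\qquad(0\leq t\leq2N)
\end{equation}
are available. For active $i$, Eq.~(\ref{extrap}) gives
\begin{equation}
\hat\xi^{\,i}_t=\bar\xi_t+O(E\kappa^2).
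\label{forward}
\end{equation}
We use the $m$ evaluations in cycles $sm,\dots,N-1$ to select $p$ from the estimates $\hat\xi^{\,i}_{2N}$. Then
\begin{equation}
p=\bar\xi_{2N}+O(E\kappa^2),\qquad|p|=O(E).
\label{p}
\end{equation}
Equation~(\ref{tau}) implies $\kappa E\leq2^{-m}$, so the proviso $\kappa|p|\leq1$ holds for large $m$.

We next extrapolate the response to the probe \emph{backward}. From Eq.~(\ref{Phi}),
\[
\Phi^{-1}(0,p,0)=(p,\,-R^{-1}Sp,\,0).
\]
A further application of $\Phi^{-1}$ moves the second entry to the first place, and so
\begin{equation}
y_{-2}=-R^{-1}Sp .
\label{key}
\end{equation}
Thus, the system itself carries out the division by its unknown matrix $R$. After cycle $N+sm-1$, the vectors
\begin{equation}
\hat w^{\,i}=\kappa^{-1}\sum_{j<sm}q^{i,-2}_j\bigl(\xi_{N+j}-\hat\xi^{\,i}_{N+j}\bigr)
\end{equation}
are available. For active $i$, Eqs.~(\ref{super}) and (\ref{forward}) show that $\kappa^{-1}(\xi_{N+j}-\hat\xi^{\,i}_{N+j})=y_j+O(E\kappa)$. The two parts of Eq.~(\ref{extrap}) then give
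\[
|\hat w^{\,i}-y_{-2}|\leq E\kappa^2|p|+O(E^2\kappa)=O(E^2\kappa).
\]
We use the $m$ evaluations in cycles $N+sm,\dots,2N-1$ to select $\hat w$ from these estimates. It satisfies $\hat w=y_{-2}+O(E^2\kappa)$, and hence $|\hat w|=O(E)$. Combining Eqs.~(\ref{super}), (\ref{p}), and (\ref{key}), we find
\begin{equation}
S\xi_{2N}+R\hat w=S(\bar\xi_{2N}-p)+\kappa Sy_N+R(\hat w-y_{-2})=O(E^2\kappa).
\label{residual}
\end{equation}

\subsubsection{Delivering the perturbation in one direction}

The components of $\hat w$ may be negative. We therefore add them to a large positive sequence whose net effect is small. Define
\begin{equation}
\Pi(z)=2^mE\sum_{i=1}^K\omega_i\,\pi_i(z)^{\nu m}.
\end{equation}
This polynomial has degree $J\nu m$. Its coefficients are nonnegative, and they are available because they are linear in the weights. Since some $\omega_i\geq1$, the $d$ highest coefficients are at least $2^mE$, which exceeds $|\hat w|$ for large $m$.

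After the first $d+1$ iterates of cycle $2N$, we end the block with $J\nu m+1$ consecutive pushes. Their sizes are the coefficients of $\Pi$, highest first, with $\hat w$ added to the first $d$ of them. All are nonnegative, so none is clipped, and
\begin{equation}
x_P=A^{J\nu m+1-d}\,(S\xi_{2N}+R\hat w)+\Pi(A)B .
\end{equation}
By Eqs.~(\ref{residual}) and (\ref{tau}), the first term is $O(a^{J\nu m}E^2\kappa)=O(2^{-m})$. Only active indices contribute to the second term. By Eqs.~(\ref{positive}) and (\ref{tau}), its norm is at most $3K\,2^mE\,2^{-\nu m}|B|=O(2^{-m})$.

Thus, $|x_P|/|x_0|$ tends to zero uniformly on $\Sigma$ as $m$ increases. Fixing a large $m$, and then a small $\varepsilon$, completes the proof of Eq.~(\ref{main}).

\section{Extensions of the restricted control scheme}

\subsection{Nonlinearity, noise, and drift}

Return to the original variables, and fix a controller that satisfies Eq.~(\ref{main}). Suppose that an error $e_n$ is added to $x_{n+1}$ and an error $e_n'$ to $D_n$, with
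\begin{equation}
|e_n|+|e'_n|\leq\eta\,(|x_n|+|u_n|)+\zeta .
\label{errors}
\end{equation}
Let $\bar e$ be the largest value of the left side during a block. The rectifier is Lipschitz continuous, so induction over the block gives a constant $L\geq1$, uniform on $\Sigma$, with two properties. First, $|x_n|+|u_n|\leq L(|x_0|+\bar e)$ for $n<P$. Second, the errors change $x_P$ by at most $L\bar e$.

If $\eta\leq r^P/(8L^2)$, the first property and Eq.~(\ref{errors}) give $\bar e\leq2\eta L|x_0|+2\zeta$. The second then gives
\begin{equation}
|x_P|\leq\tfrac34\,r^P|x_0|+2L\zeta .
\label{robust}
\end{equation}

The Taylor remainders of Eq.~(\ref{map}) satisfy Eq.~(\ref{errors}), with this $\eta$ and with $\zeta=0$, in a neighborhood of $(x,u)=(0,0)$. Applied to successive initial segments of each block, the same estimates keep the trajectory in that neighborhood when $|x_0|$ and $\zeta$ are small. Hence the controller locally and exponentially stabilizes every fixed point whose linearization lies in $\Sigma$, and the perturbations tend to zero. Sufficiently small noise of amplitude $\zeta$ leaves a residual deviation of order $\zeta$.

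Drift is also covered if $x_n$ is measured from the instantaneous fixed point. The motion of $Z^*$ and $X^*$ per iterate contributes to $\zeta$, and the change of $(A,B,C)$ within a block contributes to $\eta$. Equation~(\ref{robust}) uses the same gains and the same norm for all members. The system may therefore travel across the whole of $\Sigma$ without retuning, provided that it moves slowly enough and that its Taylor remainders are uniformly small.

\subsection{Fixed points with real eigenvalues above one}

Such fixed points require perturbations of both signs, but only briefly. Suppose that clipping is suspended for the $d$ pushes of cycle $2N$. We can then deliver $\hat w$ directly and end the block. The polynomials $\pi_i$ are not needed, and with $J=0$ in Eq.~(\ref{tau}), Eq.~(\ref{residual}) gives $|x_P|=O(2^{-m})$. The only other use of the eigenvalue hypothesis was the invertibility of $A-I$. With this modification, Eq.~(\ref{main}) can be achieved for every $0<r\leq1$ and every compact set of minimal triples that do not have $1$ as an eigenvalue. In particular, one controller can handle slopes $A<-1$ and $A>1$ together.

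\section{Conclusion}

Hall and Christini found that the unidirectional restriction extends the domain of one simple feedback rule. We have shown that, for uncertain systems, restricted linear feedback can outperform every unrestricted linear rule. Unrestricted feedback cannot cover an interval of slopes longer than four. Restricted feedback with periodic gains covers any compact family of minimal fixed points whose members can each be stabilized exponentially by unidirectional perturbations. Moreover, the infimum of the achievable convergence factors is the largest positive real eigenvalue in the family, or zero if there is none. This is the same worst-case value that applies when the system is known exactly.

These results establish what is possible in principle, and we have not tested the controllers numerically or experimentally. Both constructions use long blocks and permit large transients within a block, so the guaranteed basins of attraction and noise tolerances can be extremely small. Unlike the switching law of Ref.~\cite{shakouri}, the general construction also requires minimality, and we have treated only a single input. It remains open how far the transients can be reduced, and whether restricted feedback with constant gains can cover arbitrarily long intervals of slopes.

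\end{document}
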